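\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\C{\mathbb{C}}
\newcommand\tr{\operatorname{tr}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\sc The possible laws of hyperbolic heat transport\\ and the largest heaton energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all hydrodynamic dispersion relations that can occur in a linear medium with Onsager symmetry, signal speed at most $w$ and relaxation gap at least $1/\tau$. They are exactly those of a kinetic equation with the single relaxation time $\tau$ and velocities in $[-w,w]$. For one conserved quantity, the transport coefficients are, up to powers of $\tau$, the free cumulants of a probability measure. This gives necessary and sufficient conditions on them at every order. We also prove that the coefficient of order $2l$ is at most $C_{l-1}w^{2l}\tau^{2l-1}$ in modulus, where $C_{l-1}$ is a Catalan number. Equality at any one order forces the hyperbolic heat equation used by Kozlowski. His heaton energy $mw^2$ is the upper end of an interval of possible values.
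\end{abstract}

\section{Introduction}

In 1948 Cattaneo~\cite{Cat} made the speed of heat finite by giving the heat flux a relaxation time. Kozlowski~\cite{Koz} applied this model to electron, nucleon and quark gases. He set the mean free path equal to the reduced de Broglie wavelength and obtained the quantum heat transport equation
\begin{equation}\label{qht}
\tau\,\partial_t^2T+\partial_tT=D\,\nabla^2T,\qquad D=w^2\tau=\frac{\hbar}{m},
\end{equation}
where $w$ is the speed of the thermal front and $m$ is the mass of the carriers. He called $E_h=\hbar/\tau=mw^2$ the heaton energy.

Equation~\eqref{qht} keeps one relaxing quantity, whereas a gas has infinitely many, with different rates. We therefore study plane disturbances governed by
\begin{equation}\label{med}
\partial_t\Psi+V\partial_x\Psi+L\Psi=0 ,
\end{equation}
where $\Psi$ takes values in a Hilbert space. We call \eqref{med} a \emph{medium of type} $(N,w,\tau)$ if $V$ and $L$ are self-adjoint and
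\[
\|V\|\le w,\qquad \dim\ker L=N,\qquad \operatorname{spec}L\subset\{0\}\cup[1/\tau,\infty).
\]
Here $1\le N<\infty$ is the number of conserved quantities, and $L$ may be unbounded. This is the standard form of linearized kinetic theory with Onsager symmetry, bounded velocities and a gap~\cite{G1,G2,G3}. Equation~\eqref{qht} is the case
\begin{equation}\label{catt}
V=\begin{pmatrix}0&w\\w&0\end{pmatrix},\qquad L=\begin{pmatrix}0&0\\0&1/\tau\end{pmatrix}.
\end{equation}

A wave $e^{\lambda t-zx}$, with $\lambda=-i\omega$ and $z=-ik$, corresponds to an eigenvalue $\lambda$ of $zV-L$. For $|z|<1/(2w\tau)$ exactly $N$ eigenvalues lie in $|\lambda|<1/(2\tau)$. These are the \emph{hydrodynamic modes}. By Rellich's theorem~\cite[Ch.~VII]{Kato} they can be numbered so that, near $z=0$,
\[
\lambda_j(z)=\sum_{n\ge1}c_{j,n}z^n,\qquad c_{j,n}\in\mathbb R .
\]
We write $c_n=N^{-1}\sum_jc_{j,n}$. For $N=1$ these are the transport coefficients of the single mode, and $c_2=D$. Our results are the following.

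\begin{theorem}\label{T1}
For every medium of type $(N,w,\tau)$ there is a positive $N\times N$ matrix measure $\mu$ on $[-w,w]$, with total mass the identity, such that the equation
\begin{equation}\label{bgk}
\partial_tf+v\,\partial_xf=\frac1\tau\left(\int d\mu(v')\,f(v')-f\right),\qquad f(t,x,v)\in\C^N,
\end{equation}
has the same hydrodynamic modes, with multiplicities, for all $|z|<1/(2w\tau)$. Conversely, for every such $\mu$, equation~\eqref{bgk} on $L^2(\mu)$ is a medium of type $(N,w,\tau)$. For $N=1$ the probability measure $\mu$ is unique, and
\begin{equation}\label{cum}
c_n=\tau^{n-1}\kappa_n(\mu)\qquad(n\ge1),
\end{equation}
where $\kappa_n(\mu)$ are its free cumulants.
\end{theorem}

\begin{theorem}\label{T2}
For every medium of type $(N,w,\tau)$ and every $l\ge1$,
\begin{equation}\label{catalan}
|c_{2l}|\le C_{l-1}\,w^{2l}\tau^{2l-1},\qquad C_{l-1}=\frac1l\binom{2l-2}{l-1}.
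\end{equation}
Equality holds for some $l$ if and only if the medium contains $N$ copies of~\eqref{catt} as an orthogonal direct summand. It then holds for all $l$.
\end{theorem}

\section{The general heat transport equation}

Hartman, Hartnoll and Mahajan~\cite{HHM} argued that a finite signal speed implies $D\lesssim w^2\tau$. Heller, Serantes, Spali\'nski and Withers~\cite{H1,H2} derived necessary conditions at all orders, the ``hydrohedron'', from causality alone. Their bounds involve the radius $R$ of a disc in which the series describes a mode. For the media~\eqref{med}, Gavassino obtained $R\ge1/(2w\tau)$ for a single mode and the sharp inequality $D\le w^2\tau$~\cite{G1,G2}. He also bounded all coefficients of the constitutive relations~\cite{G3}. Serantes~\cite{Ser} treated finite systems without assuming that $L$ is self-adjoint. He proved sharp bounds at second order and showed that equality for a diffusive mode selects Cattaneo's equation. At higher orders he uses the hydrohedron and Cauchy's estimate, which here reads $|c_n|\le2^{n-1}w^n\tau^{n-1}$.

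Thus the case $l=1$ of Theorem~\ref{T2} is essentially known. The works~\cite{H1,H2,Ser} cover wider classes of theories than we do. Within the class~\eqref{med}, however, they do not decide which higher coefficients occur, and Theorem~\ref{T1} does.

Equation~\eqref{bgk} is of the Bhatnagar--Gross--Krook type~\cite{BGK}. It is usually an approximation, whose accuracy is lost when the relaxation rates differ. We shall show that a suitable $\mu$, which need not be the physical velocity distribution, makes it exact for the hydrodynamic modes. For $N=1$ and $L$ with only one nonzero eigenvalue, this is equivalent to a known fact of free probability: the existence of free convolution powers of order at least one~\cite[Lecture~14]{NS}.

In the proofs we use units in which $w=\tau=1$. Let $P$ be the orthogonal projection onto $\ker L$. Let $S$ be zero on $\ker L$ and $L^{-1}$ on its complement, so that $0\le S\le1$. Since $\|(\lambda+L)^{-1}\|\le2$ on $|\lambda|=1/2$, the power sums
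\[
p_r(z)=\sum_j\lambda_j(z)^r=\tr\frac1{2\pi i}\oint_{|\lambda|=1/2}\lambda^r(\lambda+L-zV)^{-1}\,d\lambda
\]
are holomorphic for $|z|<1/2$. By Newton's identities, $p_1,\dots,p_N$ determine the modes. Expand the resolvent in $z$ and insert
\[
(\lambda+L)^{-1}=P/\lambda+\sum_{i\ge0}(-\lambda)^iS^{i+1}.
\]
One obtains the usual perturbation formulae~\cite[Ch.~II, \S2]{Kato}: \emph{each Taylor coefficient of $p_r$ is a universal finite linear combination of traces of words in $P,S,V$, each word containing $P$.} In particular,
\begin{equation}\label{c2}
Nc_2=\tr(PVSVP).
\end{equation}

We first reduce the problem to matrices.

\begin{lemma}\label{L1}
For every medium and every $n$ there is a finite-dimensional medium of the same type whose sums $p_1,\dots,p_N$ agree with the original ones through order $z^n$.
\end{lemma}

\begin{proof}
Let $d$ bound the lengths of the words that occur through order $n$. By cyclicity, their traces depend only on how words of length at most $d$ act on $\ker L$. Let $\mathcal H_0$ be the span of $\ker L$ and its images under these words. It has finite dimension. Let $V_0,S_0$ be the compressions of $V,S$ to $\mathcal H_0$. Words of length at most $d$ in $P,S_0,V_0$ act on $\ker L$ in the same way as those in $P,S,V$.

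We have $\|V_0\|\le1$ and $S_0=0$ on $\ker L$. On $\mathcal H_0\ominus\ker L$ we have $0<S_0\le1$. Define $L_0=0$ on $\ker L$ and $L_0=S_0^{-1}$ on $\mathcal H_0\ominus\ker L$. Then $(V_0,L_0)$ is the required medium.
\end{proof}

Next we change variables. Fix $s\in(0,1)$, a rate inside the gap, and put
\[
B=s-L,\qquad u=\frac{s+\lambda}{z},\qquad \xi=\frac1z .
\]
In finite dimension $B$ is invertible, and the dispersion equation becomes
\begin{equation}\label{pencil}
\det(u-V-\xi B)=0 .
\end{equation}
We sort its roots by the sign of the form $B$, as is customary for indefinite pencils~\cite{GLR}. Let $\Omega=\C\setminus[-1,1]$.

\begin{lemma}\label{L2}
For a finite-dimensional medium and $u\in\Omega$, one can select $N$ roots $\xi_1(u),\dots,\xi_N(u)$ of~\eqref{pencil}, counted with multiplicity, with the following properties.
\begin{itemize}
\item[(a)] Their symmetric polynomials are holomorphic in $\Omega$ and take conjugate values at conjugate points.
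\item[(b)] If $\Im u>0$, then $s\Im\xi_j\ge\Im u$. If $u$ is real, the $\xi_j$ are real and nonzero.
\item[(c)] For large $|u|$ we have $\xi_j=1/z_j(u)$, where $z_j(u)$ is the unique small solution of $u=(s+\lambda_j(z))/z$.
\item[(d)] The numbers $g_j(u)=u-s\xi_j(u)$ are bounded on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For a root $\xi$, choose a unit vector $\psi$ with $(u-V)\psi=\xi B\psi$, and write $\langle X\rangle=\langle\psi,X\psi\rangle$. Then
\begin{equation}\label{sign}
\xi\langle B\rangle=u-\langle V\rangle .
\end{equation}
The right side is nonzero for $u\in\Omega$, so $\xi\ne0$ and $\langle B\rangle\neq0$. Consider the sector
\[
\Sigma(u)=\{a(u-v):a>0,\ -1\le v\le1\}.
\]
Its opening is less than $\pi$, so it is disjoint from $-\Sigma(u)$. By~\eqref{sign}, a root lies in $\Sigma(u)$ when $\langle B\rangle>0$ and in $-\Sigma(u)$ when $\langle B\rangle<0$. We select the roots in $\Sigma(u)$.

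The roots are the eigenvalues of $B^{-1}(u-V)$. They and the two sectors vary continuously with $u$, so the two groups never meet. Hence the number of selected roots is constant on the connected set $\Omega$. Their symmetric polynomials are holomorphic, by Cauchy's formula on a contour separating the groups. The symmetry under conjugation holds because $V$ and $B$ are Hermitian. Property~(b) follows from~\eqref{sign} and $0<\langle B\rangle\le s$.

As $u\to\infty$, the ratios $\xi/u$ tend to the eigenvalues of $B^{-1}$. Of these, $N$ equal $1/s$ and the others are negative. So exactly $N$ roots are selected, and for them both $z=1/\xi$ and $\lambda=zu-s$ tend to zero. Now
\[
u-V-\xi B=\xi(\lambda+L-zV).
\]
Near $(z,\lambda)=(0,0)$, the function $\det(\lambda+L-zV)$ is $\prod_j(\lambda-\lambda_j(z))$ times a nonvanishing holomorphic factor. Each factor $zu-s-\lambda_j(z)$ has exactly one small zero, which is simple, because $z\mapsto z/(s+\lambda_j(z))$ is invertible near $0$. This proves~(c).

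Finally, $g_j=\lambda_j(z_j)/z_j$ is bounded for large $|u|$, and all roots are bounded on bounded sets of $u$. This proves~(d).
\end{proof}

When $N>1$ we must assemble the $g_j$ into a matrix function. Let $H^\infty$ denote the bounded holomorphic functions on the upper half-plane. We use the standard facts about their boundary values~\cite{Dur}, together with the factorization theorem of Wiener, Masani, Helson and Lowdenslager~\cite{WM,HL} in the following form. If $W$ is a bounded measurable matrix function on $\mathbb R$, positive definite almost everywhere, with
\[
\int\frac{|\log\det W(v)|}{1+v^2}\,dv<\infty ,
\]
then $W=A^*A$ almost everywhere, where $A$ has entries in $H^\infty$ and $\det A$ is outer. Liftings related to the next lemma appear in spectral interpolation and in the theory of distinguished varieties~\cite{BFT,AM}.

\begin{lemma}\label{L3}
Every monic polynomial $q$ with coefficients in $H^\infty$ is the characteristic polynomial of a matrix $G$ with entries in $H^\infty$ whose boundary values are normal almost everywhere.
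\end{lemma}

\begin{proof}
The roots $g_j$ of $q$ are bounded. Suppose first that its discriminant $\Delta$ is not identically zero. Let $Y=(g_j^{\,i-1})_{j,i}$ be the Vandermonde matrix. Let $X$ be the companion matrix of $q$, arranged so that $YX=\operatorname{diag}(g_j)\,Y$. Its entries are in $H^\infty$.

On the real axis put $W=Y^*Y$. This matrix does not depend on the numbering of the roots and is a continuous function of the coefficients of $q$. It is therefore bounded and measurable. Moreover $\det W=|\Delta|$. Since $\Delta$ is a nonzero element of $H^\infty$, the logarithmic integral converges. Factor $W=A^*A$ and set $G=AXA^{-1}$.

Almost everywhere on the axis, $U=YA^{-1}$ is unitary and $G=U^{-1}\operatorname{diag}(g_j)\,U$. So the boundary values of $G$ are normal and bounded. Each entry of $G$ is an $H^\infty$ function divided by the outer function $\det A$. By Smirnov's maximum principle it belongs to $H^\infty$.

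If $\Delta\equiv0$, factor $q$ into monic irreducible polynomials over the field of meromorphic functions on the half-plane. Each factor has a nonzero discriminant. Its roots are bounded, so its coefficients are bounded and hence in $H^\infty$. Take the direct sum of the matrices for the factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: a new velocity operator.} Consider a finite-dimensional medium and fix $s\in(0,1)$. Apply Lemma~\ref{L3} to $q(\gamma)=\prod_j(\gamma-g_j(u))$. For $N=1$ this simply gives $G=g_1$. By Lemma~\ref{L2}(b), the eigenvalues of $G(v+i0)$ lie in the closed lower half-plane and are real for $|v|>1$. Since $G(v+i0)$ is normal, the bounded matrix function
\[
\rho(v)=-\frac{G(v+i0)-G(v+i0)^*}{2\pi i}
\]
is positive semidefinite and vanishes for $|v|>1$, almost everywhere. By Poisson's formula, $G(u)$ and $\int\rho(v)(u-v)^{-1}dv$ have the same anti-Hermitian part. Their difference is holomorphic and Hermitian, hence constant:
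\begin{equation}\label{G}
G(u)=G_0+\int_{-1}^1\frac{\rho(v)\,dv}{u-v},\qquad G_0=G_0^* .
\end{equation}
This formula continues $G$ to $\Omega$. By the identity theorem, $u-G(u)$ has the eigenvalues $s\xi_j(u)$ throughout $\Omega$.

On $\C^N\oplus L^2([-1,1];\C^N)$ define the bounded self-adjoint operator
\[
\widetilde V(a,f)=\Big(G_0a+\int_{-1}^1\rho^{1/2}f\,dv,\ \ \rho^{1/2}a+vf\Big).
\]
The Schur complement of $u-\widetilde V$ on $\C^N$ is $u-G(u)$. It is invertible for real $|u|>1$, by Lemma~\ref{L2}(b). Therefore $\|\widetilde V\|\le1$.

\emph{Step 2: the modes agree.} Let $\widetilde P$ be the projection onto $\C^N$ and put $\widetilde L=s(1-\widetilde P)$. Fix a small $z\ne0$ and let $|\lambda|<s/2$, so that $u=(s+\lambda)/z$ is large. Then
\[
\lambda+\widetilde L-z\widetilde V=z(u-\widetilde V)-s\widetilde P .
\]
The block of this operator on $L^2$ is invertible. Its Schur complement is $z(u-G(u))-s$, with determinant
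\[
s^N\prod_{j=1}^N\left(\frac z{z_j(u)}-1\right)
\]
by Lemma~\ref{L2}(c). As a function of $\lambda$, the $j$th factor has a single simple zero, at $\lambda=\lambda_j(z)$. The zeros of this determinant are the eigenvalues, with their algebraic multiplicities~\cite[Ch.~IV, \S6]{Kato}. So $(\widetilde V,\widetilde L)$ has the same hydrodynamic modes as $(V,L)$ near $z=0$.

\emph{Step 3: the limit.} Now take an arbitrary medium. For each $n\ge2$ apply Lemma~\ref{L1}, and then Steps~1 and~2 with $s=1-1/n$. Let $\mu_n$ be the compression to $\C^N$ of the spectral measure of the resulting $\widetilde V$. It is a positive matrix measure on $[-1,1]$ with total mass the identity. A subsequence of the $\mu_n$ converges weakly to a measure $\mu$ of the same kind.

For the media of Step~2 we have $\widetilde S=(1-\widetilde P)/s$. Each Taylor coefficient of $p_r$ is thus a universal polynomial in $1/s$ and the entries of finitely many moments of $\mu_n$. For large $n$ it equals the coefficient of the original medium.

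On $L^2(\mu)$, the map $f\mapsto\int d\mu\,f$ is the orthogonal projection onto the constant vectors. Hence~\eqref{bgk} is a medium of type $(N,1,1)$, which is the converse statement. Its coefficients are the same polynomials, evaluated at $s=1$ and at the moments of $\mu$. Passing to the limit, we find that $p_1,\dots,p_N$ have the same Taylor series for~\eqref{bgk} and for the original medium. So they coincide for $|z|<1/2$.

\emph{Step 4: one conserved quantity.} For $N=1$ the dispersion equation of~\eqref{bgk} is
\[
\int\frac{d\mu(v)}{1+\lambda-zv}=1,\qquad\text{that is,}\qquad z=\int\frac{d\mu(v)}{u-v},\quad u=\frac{1+\lambda}z .
\]
Thus $1/z+\lambda(z)/z$ is the inverse function of the Cauchy transform of $\mu$. By definition, $\lambda(z)/z$ is then Voiculescu's $R$-transform, whose Taylor coefficients are the free cumulants~\cite{Voi,NS}. This is~\eqref{cum}. The cumulants determine the moments, and these determine a compactly supported measure.
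\end{proof}

Theorem~\ref{T1} also yields a sequence of heat equations that extends~\eqref{qht}. Let $N=1$ and let the mode be even in $z$, as in an isotropic medium. Then $\mu$ is symmetric. Let $b_1,b_2,\dots$ be the off-diagonal entries of its Jacobi matrix, continued by zeros if $\mu$ has finite support. Take fields $T_0=T,T_1,\dots,T_{J-1}$, which are scalars for even index and vectors for odd index, and set $T_{-1}=T_J=0$. Consider
\begin{equation}\label{hier}
\begin{aligned}
\partial_tT+b_1\nabla\!\cdot T_1&=0,\\
(\partial_t+\tau^{-1})T_i+b_i\nabla T_{i-1}+b_{i+1}\nabla T_{i+1}&=0\qquad(1\le i<J),
\end{aligned}
\end{equation}
where $\nabla$ is the gradient on scalars and the divergence on vectors.

Transverse components simply decay at the rate $1/\tau$. The longitudinal velocity operator is the truncated Jacobi matrix. It is a compression of multiplication by $v$, so its norm is at most $w$. Its spectral measure is the Gauss quadrature of $\mu$, the device familiar from the method of discrete ordinates~\cite{Cha}, and has the same moments through order $2J-1$. Hence \emph{the system~\eqref{hier} reproduces the heat mode of the medium with error $O(k^{2J})$, with the same $\tau$ and with speed at most $w$.}

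The case $J=2$ is Cattaneo's equation with $b_1^2=D/\tau$. For $J=3$ and $D>0$ one obtains
\begin{equation}\label{third}
\partial_t\big[(\partial_t+\tau^{-1})^2-b_2^2\nabla^2\big]T=b_1^2(\partial_t+\tau^{-1})\nabla^2T,\qquad b_2^2=\frac D\tau+\frac{c_4}{D\tau^2}.
\end{equation}

\section{The bounds on the transport coefficients}

We begin with $N=1$. Given real numbers $c_1,\dots,c_{2r}$, define $M_0=1,M_1,\dots,M_{2r}$ recursively by the moment--cumulant relation~\cite{NS}
\[
M(y)=1+\sum_{n\ge1}\tau^{1-n}c_n\,y^nM(y)^n,\qquad M(y)=\sum_{n\ge0}M_ny^n .
\]
Combine Theorem~\ref{T1} with the classical solution of the truncated moment problem on an interval~\cite[Ch.~III]{KN}. It follows that \emph{the numbers $c_1,\dots,c_{2r}$ occur in a medium of type $(1,w,\tau)$ if and only if}
\begin{equation}\label{hankel}
(M_{i+j})_{i,j=0}^{r}\ge0\qquad\text{and}\qquad(w^2M_{i+j}-M_{i+j+2})_{i,j=0}^{r-1}\ge0 .
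\end{equation}

For an even mode, $M_2=D/\tau$ and $M_4=c_4/\tau^3+2M_2^2$. The conditions at fourth order are $0\le M_2\le w^2$ and $M_2^2\le M_4\le w^2M_2$. So the exact region is
\begin{equation}\label{region}
0\le D\le w^2\tau,\qquad -D^2\tau\le c_4\le D\tau\,(w^2\tau-2D).
\end{equation}
In units of $w^4\tau^3$, the range of $c_4$ is therefore $[-1,1/8]$. For comparison, the hydrohedron~\cite{H2} with $R=1/(2w\tau)$ allows $[-512/(15\pi),448/(15\pi)]$, or about $[-10.9,9.5]$. The coefficient bounds of~\cite{G3} allow $[-2,2]$.

As a check, consider the exact Fourier law $\lambda=Dz^2$. By~\eqref{cum} it corresponds to the semicircle distribution of radius $2\sqrt{D/\tau}$, so it occurs if and only if $D\le w^2\tau/4$. The two kinetic models with an exact Fourier law discussed in~\cite{G2} both have $D=w^2\tau/4$.

We now return to arbitrary $N$. The proof of Theorem~\ref{T2} expresses $c_n$ through the nonreal roots of~\eqref{pencil}. Imaginary parts of the roots of a Hermitian pencil also appear, for a different purpose, in the work of Hein\"avaara~\cite{Hei}.

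\begin{proof}[Proof of Theorem~\ref{T2}]
Let $n\ge2$. By Lemma~\ref{L1} we may pass to a finite-dimensional medium with the same $c_2$ and $c_n$. Take $s=1/2$, so that $B^2\ge1/4$.

By Lemma~\ref{L2}, the function $\Phi(u)=\sum_j\xi_j(u)^{n-1}$ is holomorphic in $\Omega$ and bounded near $[-1,1]$. Integrate it over a large circle, and in the $j$th term substitute
\[
u=\frac sz+\sum_{i\ge1}c_{j,i}z^{i-1},\qquad \xi_j=\frac1z .
\]
The substitution reverses the orientation, and the residue of $z^{1-n}\,du/dz$ at $0$ is $(n-1)c_{j,n}$. Hence
\[
\frac1{2\pi i}\oint\Phi\,du=-(n-1)Nc_n .
\]
Contracting the circle onto the cut and using $\Phi(\bar u)=\overline{\Phi(u)}$ gives
\begin{equation}\label{rep}
Nc_n=\frac1{\pi(n-1)}\int_{-1}^1\sum_{j=1}^N\Im\big[\xi_j(v+i0)^{n-1}\big]\,dv .
\end{equation}
The boundary values exist almost everywhere as an unordered list. They are roots of~\eqref{pencil} at $u=v$, with $\Im\xi_j\ge0$.

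Real roots do not contribute to~\eqref{rep}. Let $\xi$ be a nonreal root, with unit vector $\psi$. The imaginary part of~\eqref{sign} gives $\langle B\rangle=0$, and then $\langle V\rangle=v$. Therefore
\begin{equation}\label{key}
\tfrac14|\xi|^2\le|\xi|^2\|B\psi\|^2=\|(v-V)\psi\|^2=\|V\psi\|^2-v^2\le1-v^2 .
\end{equation}
Inserting this in~\eqref{rep}, we obtain for every $n\ge2$
\begin{equation}\label{alln}
|c_n|\le\frac{2^{n-1}}{\pi(n-1)}\int_{-1}^1(1-v^2)^{(n-1)/2}\,dv .
\end{equation}
For $n=2l$ the integral is $\pi4^{-l}\binom{2l}l$. The right side is then $\binom{2l}{l}/(4l-2)=C_{l-1}$, which proves~\eqref{catalan}.

Suppose that equality holds for $n=2l$. Then for almost every $v$, each $\xi=\xi_j(v+i0)$ has $|\xi|^2=4(1-v^2)$, and $\xi^{2l-1}$ is purely imaginary. In particular $\arg\xi$ lies in a fixed finite set. Equality in~\eqref{key} gives $B^2\psi=\psi/4$ and $V^2\psi=\psi$. Applying $B$ and $V$ in turn to $V\psi=v\psi-\xi B\psi$, we find
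\[
BV\psi=vB\psi-\tfrac14\xi\psi,\qquad VB\psi=-vB\psi-\tfrac14\bar\xi\psi .
\]
Thus $-\frac12\Re\xi=-\sqrt{1-v^2}\,\cos(\arg\xi)$ is an eigenvalue of the fixed matrix $BV+VB$. With $\cos(\arg\xi)\ne0$, this can happen for only finitely many $v$. So $\xi_j=2i\sqrt{1-v^2}$ for all $j$ and almost all $v$. Formula~\eqref{rep} with $n=2$ now gives $c_2=1$.

Return to the original medium, and let $e_1,\dots,e_N$ be an orthonormal basis of $\ker L$. By~\eqref{c2},
\[
\sum_a\langle Ve_a,SVe_a\rangle=N .
\]
Each term is at most $1$, so each equals $1$. This forces $V^2e_a=e_a$ and $SVe_a=Ve_a$. The vectors $f_a=Ve_a$ thus satisfy $Lf_a=f_a$ and $Vf_a=e_a$. The pairs $(e_a,f_a)$ span $N$ mutually orthogonal reducing subspaces, each a copy of~\eqref{catt}.

Conversely, such copies contain all of $\ker L$, and each has the mode
\begin{equation}\label{cattmode}
\lambda=\frac{\sqrt{1+4w^2\tau^2z^2}-1}{2\tau}=\sum_{l\ge1}(-1)^{l-1}C_{l-1}w^{2l}\tau^{2l-1}z^{2l}.
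\end{equation}
So equality holds for all $l$.
\end{proof}

The right side of~\eqref{alln} is asymptotic to $2^n/(\sqrt{2\pi}\,n^{3/2})$. It improves Cauchy's estimate by a factor of order $n^{3/2}$. We do not claim that it is attained for odd $n$. For a pair of sound modes with $N=2$ and $\lambda_2(z)=\lambda_1(-z)$, the even coefficients of the two modes coincide. The bound~\eqref{catalan} then applies to each mode separately.

Theorem~\ref{T2} also gives the exact worst-case error of the gradient expansion. For real $k$ with $|k|<1/(2w\tau)$, the mean damping rate is
\[
\Gamma(k)=-\frac1N\Re\,p_1(-ik)=\sum_{l\ge1}(-1)^{l-1}c_{2l}k^{2l}.
\]
Hence, for every $r\ge0$,
\begin{equation}\label{error}
\Big|\Gamma(k)-\sum_{l=1}^{r}(-1)^{l-1}c_{2l}k^{2l}\Big|\le\frac1\tau\sum_{l>r}C_{l-1}(w\tau k)^{2l}.
\end{equation}
By~\eqref{cattmode}, equation~\eqref{qht} attains this bound for all $r$ and all such $k$. Among media of type $(1,w,\tau)$, it is the one whose damping rate is described least accurately by Fourier's law, and by every higher truncation.

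\section{The interpretation of the \emph{heaton} energies}

For a general medium we define $E_h$ as $\hbar$ times the gap of $L$. For equation~\eqref{qht} this is the definition of~\cite{Koz}. Theorem~\ref{T2} shows that each nonzero even coefficient limits this energy:
\[
E_h\le\hbar w\left(\frac{C_{l-1}\,w}{|c_{2l}|}\right)^{1/(2l-1)}.
\]
For $N=1$, Theorem~\ref{T1} gives the best limit that any finite list $c_1,\dots,c_{2r}$ can impose. It is the supremum of $\hbar/\tau$ over all $\tau$ for which~\eqref{hankel} holds. For example, an even mode with $c_4<0$ has $E_h\le\hbar D^2/|c_4|$ by~\eqref{region}, whatever the value of $w$.

Now adopt the quantum value $D=\hbar/m$ of~\cite{Koz}, which we take as an assumption and do not derive. The case $l=1$ gives
\begin{equation}\label{heaton}
E_h\le mw^2 ,
\end{equation}
with equality only when the temperature obeys~\eqref{qht}. Every smaller positive value occurs with the same $D$ and the same front speed. Indeed, take~\eqref{hier} with $J=3$ and
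\[
\tau=\frac\hbar{E_h},\qquad b_1^2=\frac{E_h}m,\qquad b_2^2=w^2-\frac{E_h}m .
\]
Then $D=b_1^2\tau=\hbar/m$, and the front speed is $(b_1^2+b_2^2)^{1/2}=w$.

With the masses and front speeds used in~\cite{Koz}, the right side of~\eqref{heaton} is $9$~eV for electrons, $7$~MeV for nucleons and $139$~MeV for quarks. These numbers are therefore upper limits. In particular, quantum diffusion and a finite front speed do not force the quark heaton energy to equal the pion rest energy. They give no argument against the melting of nucleons.

\section{Conclusions}

We have characterized the hydrodynamic modes of all self-adjoint media with a given signal speed and relaxation gap. They are the modes of the single-relaxation-time equation~\eqref{bgk}, for any number of conserved quantities. For one conserved quantity, the inequalities~\eqref{hankel} are necessary and sufficient at every order, and the hyperbolic systems~\eqref{hier} reproduce an isotropic heat mode to any order. The quantum heat transport equation~\eqref{qht} is the extreme member of this class. It alone attains the Catalan bounds~\eqref{catalan} and the heaton energy $mw^2$. These results concern linear dispersion relations; they do not cover gapless or non-self-adjoint collision operators.

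\end{document}
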